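# Reconfiguration and Sampling of Spanning Trees with Few Leaves in Dirac Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge flip exchanges one edge of a spanning tree for another. Bousquet et al. proved that it is PSPACE-complete to decide whether two spanning trees are joined by flips through trees with at most $k$ leaves, for every $k\ge3$. For $k=2$ the trees are Hamiltonian paths, and the flips are essentially Pósa rotations.

We show that Dirac's condition removes every obstruction. If a graph on $n$ vertices has minimum degree at least $n/2$ and $n$ is large, then for every $k\ge2$ any two spanning trees with at most $k$ leaves are joined by $O(n)$ flips through such trees. For $k=2$ this proves a conjecture of Kazazi for all large $n$.

We then show that if the minimum degree is at least $(1/2+\varepsilon)n$, random flips reach the uniform distribution in polynomial time, for every fixed $k$. In particular, random Pósa rotations mix rapidly on the Hamiltonian paths of these graphs. The constant $1/2$ is optimal in both results.

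## 1 Introduction

In a reconfiguration problem, the feasible solutions of an instance are the vertices of a graph whose edges are elementary modifications. One asks whether this graph is connected. For applications to sampling, one also asks how quickly a random walk on it converges.

Our solutions are spanning trees. Two spanning trees differ by an *edge flip* if one is obtained from the other by deleting an edge and adding an edge. Without constraints, any two spanning trees are joined by flips [8]. Bousquet et al. [1] introduced the following constrained problem.

**Spanning Tree with At Most $k$ Leaves**
**Input:** A graph $G$ and two spanning trees with at most $k$ leaves.
**Output:** yes if and only if they are joined by flips through trees with at most $k$ leaves.

They proved it PSPACE-complete for every $k\ge3$. The case $k=2$, left open in [1, 2], concerns Hamiltonian paths. Its basic move is the rotation of Pósa [17], which polymer physicists call a backbite and use to sample Hamiltonian paths [14, 15].

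We study when the answer is always yes and when sampling by flips is efficient. The natural first case is that of *Dirac graphs*, which have $n$ vertices and minimum degree $\delta\ge n/2$, and are therefore Hamiltonian [4]. Let $\mathcal R_k(G)$ be the graph on the spanning trees of $G$ with at most $k$ leaves, in which two trees are adjacent if they differ by a flip.

**Our results.**

**Theorem 1.** *For every sufficiently large $n$, every Dirac graph $G$ on $n$ vertices and every $k\ge2$, the graph $\mathcal R_k(G)$ is connected and has diameter $O(n)$.*

Kazazi [10] proved that $\mathcal R_2(G)$ is connected when $\delta\ge\lceil(2n-1)/3\rceil$, and conjectured that $\delta\ge n/2$ suffices. He also constructed graphs with $\delta=\lfloor n/2\rfloor-3$ for which it is disconnected. So the degree bound is optimal up to an additive constant. The order of the diameter is optimal too, since $\mathcal R_k(G)$ has $n^{\Omega(n)}$ vertices [3] and maximum degree at most $n^3$.

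The *flip walk* on $\mathcal R_k(G)$ stays put with probability $1/2$. Otherwise it chooses an edge of the tree and a pair of vertices uniformly at random, and exchanges them if the result belongs to $\mathcal R_k(G)$.

**Theorem 2.** *For every $\varepsilon>0$ and $k\ge2$ there is a constant $c$ with the following property. If $n$ is large and $\delta(G)\ge(1/2+\varepsilon)n$, then $\mathcal R_k(G)$ has edge expansion at least $n^{-c}$. Hence the flip walk mixes in polynomial time from every initial tree. For $k=2$, the same holds when only rotations are allowed.*

A *switch of size at most $s$* transforms a Hamiltonian cycle into another by exchanging at most $s$ edges.

**Corollary 3.** *For large $n$, switches of size at most four connect all Hamiltonian cycles of a Dirac graph. If $\delta\ge(1/2+\varepsilon)n$, the graph of these switches has edge expansion $n^{-O_\varepsilon(1)}$.*

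**Related work.** Kleer, Patel and Stroh [11] connected the Hamiltonian cycles by switches of size at most ten when $\delta\ge n/2+7$. They obtained rapid mixing only for dense monotone graphs. For switches of size two, reachability in general graphs is PSPACE-complete [19].

Dyer, Frieze and Jerrum [5] sample and approximately count Hamiltonian cycles when $\delta\ge(1/2+\varepsilon)n$, by generating 2-factors until one is connected. Theorem 2 does not enlarge this class. It shows that the natural walk, which never leaves the set of solutions, already works there. We know of no earlier polynomial mixing bound for rotations under a minimum degree condition.

Several ingredients are borrowed. Section 3 builds on the canonical paths of Jerrum and Sinclair [9] and on the comparison of 2-factors with Hamiltonian cycles in [5]. Our links are absorbers in the sense of [18], and our shrinking random sets resemble the vortices of [6]. The division of Dirac graphs into three types is standard. Krivelevich, Lee and Sudakov [13] combine it with rotations, and Lemma 6 is in the spirit of their work.

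**Definitions.** We write $e(S,T)$ for the number of adjacent ordered pairs in $S\times T$. A *linear forest* is a disjoint union of paths. It *covers* the endpoints of its edges.

Let $x_1\dots x_n$ be a Hamiltonian path and let $x_nx_i$ be an edge with $i\le n-2$. The *rotation* of the end $x_n$ with *pivot* $x_i$ adds $x_nx_i$ and deletes $x_ix_{i+1}$. The new end is $x_{i+1}$. To *close* a path is to add the edge between its ends, and to *cut* a cycle is to delete one of its edges.

Two cuts of the same Hamiltonian cycle differ by one flip. Every flip between Hamiltonian paths is of this kind or is a rotation. We may therefore speak of flip sequences between Hamiltonian cycles, and we call two cycles *equivalent* if such a sequence exists.

A *reversal* transforms a cycle $\dots ab\dots cd\dots$ by replacing $ab,cd$ with $ac,bd$. It is realized by cutting $ab$, rotating $a$ with pivot $c$, and closing.

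We use two standard facts. The average of $j$ samples drawn without replacement from a finite population in $[0,1]$ differs from the population mean by more than $t$ with probability at most $2e^{-2jt^2}$ [7]. A large bipartite graph of positive density contains $K_{3,3}$ [12].

## 2 Connectivity in Dirac graphs

We first reduce Theorem 1 to a statement about Hamiltonian cycles. Part (a) of the next lemma is the classical argument of Dirac and Ore [4, 16].

**Lemma 4.** *Let $G$ be a Dirac graph.*

*(a) If two consecutive vertices $u,u^+$ of a cyclic order of $V(G)$ are non-adjacent, then some reversal replaces $uu^+$ and one other consecutive pair by two edges of $G$. In particular, every Hamiltonian path can be closed after at most one rotation.*

*(b) If a spanning tree has at least three leaves, then at most two flips decrease its number of leaves, without increasing it in between.*

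*Proof.* (a) The sets $\{v:uv\in E\}$ and $\{v:u^+v^+\in E\}$ have size at least $n/2$ and avoid $u$, so they intersect.

(b) Let $b,b'$ be leaves, and root the tree at $b$. For $t\in N_G(b)$, let $w(t)$ be the parent of $t$, and consider the flip of $tw(t)$ into $tb$. It is void if $w(t)=b$. If some $w(t)$ has degree at least three, this flip loses a leaf.

Otherwise $w$ is injective, and each flip preserves the number of leaves and makes $w(t)$ a leaf. The image of $w$ and $N_G(b')$ have size at least $n/2$ and avoid $b'$. So one of the flips makes two leaves adjacent in $G$. Add the edge between them. The resulting cycle contains a vertex of degree at least three, since the tree is not a path. Delete an edge of the cycle at that vertex. Two leaves are lost and at most one is created. ∎

It remains to join any two Hamiltonian cycles $C$ and $Q$ by $O(n)$ flips. We insert the edges of $Q$ into $C$ one at a time and lock them. This is possible as long as the unfinished vertices form a good sample of the graph. To handle the last few vertices, we prepare gadgets in advance that simulate every missing edge between them.

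### 2.1 Hosts

In Sections 2.1 to 2.4 we fix $0<\beta\le1/30$. The constant $\gamma>0$ is small in terms of $\beta$, and $m$ is large in terms of $\gamma$. A graph $H$ with vertex set $V$ of size $m$ is a *host* if it is of one of the following types.

- *Dense:* $\delta(H)\ge(1/2-\gamma)m$, and $e(S,T)\ge\beta m^2$ whenever $|S|,|T|\ge m/2$.
- *Bipartite:* $H$ has sides $A,B$, each of size at least $(1/2-\gamma)m$. Moreover $\delta(H)\ge m/5$, and at most $\gamma m^2$ pairs of $A\times B$ are non-edges.

In a dense host every pair of vertices is *linkable*. In a bipartite host the linkable pairs are those with one vertex on each side. In both cases a linkable pair $u,v$ satisfies
$$e(N(u),N(v))\ge\beta m^2/2.\tag{1}$$
In the dense case this follows by enlarging both neighborhoods to size $\lceil m/2\rceil$. In the bipartite case the count is at least $m^2/25-\gamma m^2$.

Let $F$ be a linear forest on $V$ with at most $\gamma m$ edges, which need not belong to $H$. An *$F$-cycle* is a Hamiltonian cycle of $H\cup F$ that contains $F$.

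**Proposition 5.** *Any two $F$-cycles are joined by $O(m)$ flips in $H\cup F$, none of which deletes an edge of $F$.*

The forest $F$ lets us apply this to a part of a graph. Given a Hamiltonian cycle of $G$ and a set $W$, replace by a single edge each subpath whose ends lie in $W$ and whose non-empty interior avoids $W$. We call this *contracting onto $W$*, and we take the new edges as $F$. Flips that keep $F$ are then flips in $G$.

Until the end of Section 2.4 we assume that an $F$-cycle exists. In a bipartite host, every Hamiltonian path of $H\cup F$ containing $F$ then has its ends on opposite sides. Indeed, the difference between the degree sums over $A$ and over $B$ is determined by $F$, so it is the same for the path as for an $F$-cycle.

### 2.2 Locking edges

Let $\mathcal S$ consist of $V$, the set covered by $F$, all neighborhoods in $H$ and their complements, and the two sides if $H$ is bipartite. For $S,T\in\mathcal S$, consider the functions $1_{S\cap T}$ and $w\mapsto1_S(w)|N(w)\cap T|/m$. There are $O(m^2)$ of these *test functions*.

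A set $Y$ is *representative* if $|Y|\ge m^{1/4}$ and the averages of every test function over $Y$ and over $V$ differ by at most $\gamma$. For such a set and $S,T\in\mathcal S$,
$$\Big|\frac{|S\cap Y|}{|Y|}-\frac{|S|}{m}\Big|\le\gamma,\qquad\Big|\frac{e(S\cap Y,T\cap Y)}{|Y|^2}-\frac{e(S,T)}{m^2}\Big|\le2\gamma.\tag{2}$$
The second bound follows by summing $|N(w)\cap T\cap Y|$ over $w\in S\cap Y$.

A linear forest $L$ with $F\subseteq L\subseteq H\cup F$ is a *$c$-lock for $Y$* if every vertex outside $Y$ has degree two in $L$, and $L$ covers at most $c\gamma|Y|$ vertices of $Y$.

**Lemma 6.** *Let $L$ be an $11$-lock for a representative set $Y$. Every Hamiltonian path of $H\cup F$ containing $L$ can be closed after at most three rotations that keep $L$.*

*Proof.* List $Y$ as $x_1,\dots,x_s$ in the order of the path. The ends of the path are $x_1$ and $x_s$. In this proof, neighborhoods and complements are taken within $Y$. We only use pivots that are not covered by $L$. The path edges at such a pivot are edges of $H[Y]$ outside $L$.

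*Case 1: $H$ is dense.* Keep $x_s$ fixed. Let $S$ and $R$ be the sets of ends obtained by at most one and at most two rotations, respectively. Suppose that $R$ avoids $N(x_s)$. All degrees in $H[Y]$ are at least $(1/2-2\gamma)s$, so
$$(1/2-O(\gamma))s\le|S|\le|R|\le(1/2+2\gamma)s.$$

Let $x_i\in S$. In the rotated path $x_i\dots x_1x_{i+1}\dots x_s$, the pivot $x_j$ gives the new end $x_{j-1}$ if $j>i+1$, and $x_{j+1}$ if $j<i$. Distinct uncovered neighbors of $x_i$ give distinct members of $R$. Comparing sizes, we see that $N(x_i)$ differs in $O(\gamma)s$ vertices from
$$M_i=\{x_j:j>i,\ x_{j-1}\in S\}\cup\{x_j:j<i,\ x_{j+1}\in S\}.$$
Thus, for all but $O(\gamma)s^2$ pairs $i<j$ with $x_i,x_j\in S$,
$$x_{j-1}\in S\iff x_ix_j\in E(H)\iff x_{i+1}\in S.$$

Choose $t=O(\sqrt\gamma)s$ such that $t^2$ exceeds the number of exceptional pairs. Suppose that, after the first $t$ vertices of $S$, there are $t$ vertices of $S$ whose predecessor is in $S$ and $t$ whose predecessor is not. Then each of the first $t$ vertices lies in $t$ exceptional pairs, which is impossible. So either all but $2t$ vertices of $S$ have their predecessor in $S$, or at most $2t$ do. The same number of vertices of $S$ have their successor in $S$.

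Write $X\approx X'$ if two sets differ in $O(\sqrt\gamma)s$ vertices.

- In the first alternative, $N(z)\approx S$ for all $z\in S$. Hence $e(N(z),Y\setminus N(z))=O(\sqrt\gamma)s^2$.
- In the second, $N(z)\approx Y\setminus S$ for all $z\in S$. Hence $e(Y\setminus N(z),Y\setminus N(z))=O(\sqrt\gamma)s^2$.

In either case (2) gives two subsets of $V$, each of size at least $(1/2-O(\sqrt\gamma))m$, with $O(\sqrt\gamma)m^2$ edges between them. Enlarging them to size $\lceil m/2\rceil$ contradicts the definition of a dense host.

*Case 2: $H$ is bipartite.* Call a vertex of $Y$ *typical* if it has at most $\sqrt\gamma s$ non-neighbors on the opposite side of $Y$. By (2), only $O(\sqrt\gamma)s$ vertices are not typical, and every vertex has at least $s/6$ neighbors in $Y$. So one rotation at each end makes both ends typical.

Relabel the path, say with $x_1\in A$ and $x_s\in B$. There are $(1/2-O(\gamma))s$ uncovered vertices $x_{j+1}\in B$, and their predecessors $x_j$ lie in $A$. For all but $2\sqrt\gamma s$ of them, both $x_1x_{j+1}$ and $x_jx_s$ are edges. One more rotation makes the ends adjacent. ∎

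**Lemma 7.** *Let $L$ be a $10$-lock for a representative set $Y$, and let $uv$ be an edge of $H$ such that $L+uv$ is a linear forest. From any $F$-cycle containing $L$, we can reach one containing $L+uv$ by $O(1)$ flips that keep $L$.*

*Proof.* We may assume that $uv$ is not on the cycle. Note that $u,v\in Y$. If $v$ is uncovered, cut the cycle at an edge at $u$ outside $L$, rotate $u$ with pivot $v$, and apply Lemma 6. We call this the *easy case*. It also applies when $u$ is uncovered.

Otherwise $u$ and $v$ are ends of different components of $L$. Let $v'$ be the other end of the component of $v$. If $u,v'$ is not linkable, use the easy case to lock temporarily an edge from $v'$ to an uncovered neighbor in $Y$, and rename this neighbor $v'$.

By (1) and (2), $H[Y]$ has an edge $yz$ with $y\in N(u)$ and $z\in N(v')$, both uncovered. Use the easy case to lock temporarily $uy$ and $v'z$. Orient the cycle so that $y$ follows $u$, and cut $uy$.

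If the edge leaving $v$ is not in $L$, rotate $u$ with pivot $v$. Otherwise the path is
$$y\dots v^-\,v\dots v'\,z\dots u.$$
Rotate $y$ with pivot $z$, which gives $v'\dots v\,v^-\dots y\,z\dots u$. Then rotate $u$ with pivot $v$, which deletes $vv^-\notin L$.

In both cases the path contains $L+uv$, and Lemma 6 closes it. All locks used are $11$-locks, since $|Y|$ is large. ∎

### 2.3 Links

A *link* for a pair $u,v$ is a copy of $K_{3,3}$ that avoids $u$ and $v$, with one class in $N(u)$ and the other in $N(v)$. One vertex of each class is called a *terminal*.

The link is *idle* in a path or cycle if its six vertices form a subpath of the $K_{3,3}$ between the terminals. It is *active* if two non-terminals $x,y$, one from each class, form a subpath $uxyv$, and the other four vertices form a subpath of the $K_{3,3}$ between the terminals.

**Lemma 8.** *Let $|X|\le m^{1/3}$. From any $F$-cycle, $O(|X|^2)$ flips that keep $F$ lead to an $F$-cycle with the same edges at $X$ and with an idle link for every linkable pair in $X$. The links are pairwise disjoint and avoid $X$.*

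*Proof.* Take $Y=V$. Lock $F$ and the edges of the cycle at $X$, and treat the pairs in turn. At most $3\gamma m$ vertices are ever covered. So by (1) there is a link on uncovered vertices. Insert and lock the five edges of an idle subpath by Lemma 7. ∎

A non-adjacent pair that has a link is called a *virtual edge*.

**Lemma 9.** *Suppose that a Hamiltonian cycle of a graph contains disjoint idle links. Consider a sequence of cuts, rotations and closings that may use their virtual edges, and that adds or deletes no edge with an endpoint in a link. It can be simulated in the graph itself with $O(1)$ flips per operation. In the simulation, each virtual edge in use is replaced by its active link, and the non-terminals of a link may be permuted within their classes.*

*Proof.* Suppose that the end $u$ is about to use the virtual edge $uv$. Read the idle link in the direction of $u$. Its third or its fourth vertex lies in the class of $N(u)$. Call this vertex $c$, and let $a,b,c,d$ be consecutive. Then $b$ and $c$ are non-terminals and $ad$ is an edge. Rotations with pivots $c$ and $a$ give
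$$\dots a\,b\,c\,d\dots u\ \longrightarrow\ \dots a\,b\,c\,u\dots d\ \longrightarrow\ \dots a\,d\dots u\,c\,b.\tag{3}$$
The order of all other vertices is unchanged. The new end $b$ is adjacent to $v$, so it can perform the rotation or closing in place of $u$.

When a virtual edge is to be deleted, delete the corresponding outer edge of its three-edge path. The path then ends with $u\,c\,b$, where $u$ is the intended end and $b,c$ belong to the link. The other four vertices of the link span three path edges. One of these goes, in the direction of $u$, from a vertex $a$ in the class of $c$ to a vertex $d$ in the class of $b$. Performing (3) backwards makes the link idle again. ∎

In a cycle, the two non-terminals in one class of an idle link are at distance two. They can be exchanged by a reversal inside the $K_{3,3}$. So the permutations in Lemma 9 can be undone.

### 2.4 Proof of Proposition 5

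Let $C$ and $Q$ be $F$-cycles, and let $\ell=\lceil1/\gamma\rceil$. Split $Q$ into *runs* of $\ell$ consecutive vertices, with at most one shorter run.

**Preparing the target.** Let $Y$ be the union of $j_0=\lceil m^{1/4}\rceil$ random full runs. By the sampling bound, we may fix $Y$ so that every test function has error at most $\gamma/4$ on $Y$. Apply Lemma 8 to $Q$ with $X=Y$, and let $Q'$ be the result. It suffices to transform $C$ into $Q'$.

Call a run *broken* if it is the shorter run or is not a subpath of $Q'$. There are $O(|Y|^2)=O(\sqrt m)$ broken runs, and none of them lies in $Y$. List the broken runs first, then the other runs outside $Y$ in random order. For each final segment of this list, form the union of its runs with $Y$. This gives sets
$$V=Y_0\supset Y_1\supset\dots\supset Y_p=Y.$$

With high probability all these sets are representative:

- A set containing a broken run misses only $O(\sqrt m)$ vertices.
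- A set with fewer than $\gamma j_0/4$ runs outside $Y$ has averages within $\gamma/4$ of those of $Y$.
- In any other set, the runs outside $Y$ are a uniform sample of at least $\gamma j_0/4$ runs, from a pool that misses only $O(\sqrt m)$ vertices. The sampling bound applies.

We fix such an order.

**Locking everything outside $Y$.** Let $L_i$ consist of $F$ and of the edges of $Q'$ with an endpoint outside $Y_i$. A covered vertex of $Y_i$ is covered by $F$, is an end of a run, or lies in a broken run. These account for fractions at most $3\gamma$, $2\gamma$ and $\gamma$ of $Y_i$. Moreover $L_{i+1}\setminus L_i$ has at most $2\ell$ edges.

So Lemma 7 lets us insert the edges of $L_1,L_2,\dots,L_p$ into $C$ one at a time, with $O(m)$ flips in total. The cycle now agrees with $Q'$ on all edges with an endpoint outside $Y$. In particular it contains all the links. By Lemma 9, we may treat every linkable pair in $Y$ as an edge.

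**Sorting the pieces.** Call *pieces* the components of $L_p$ and the uncovered vertices. All their ends lie in $Y$. List them as $P_1,\dots,P_q$ in the order and direction of $Q'$, so that $P_q$ is a single vertex. Suppose that the current cycle begins with $P_1,\dots,P_{i-1}$ as in $Q'$.

If $P_i$ is a single vertex or is traversed backwards, reverse the segment that starts after $P_{i-1}$ and ends with $P_i$. This puts $P_i$ in place. One added pair is an edge of $Q'$, and in a bipartite host the other added pair then also joins the two sides.

Otherwise we first turn $P_i$ around. In a dense host we simply reverse it. In a bipartite host, call a piece *odd* if its ends are on the same side, and note that $P_q$ is odd. Take a shortest segment of unplaced pieces that contains $P_i$ and an odd piece. It contains exactly one odd piece, so its ends are on the same side. Reversing it therefore adds only linkable pairs.

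After at most $2|Y|$ reversals we reach $Q'$, up to permutations inside the links. We undo these with $O(|Y|^2)$ flips. ∎

### 2.5 Proof of Theorem 1

Let $\gamma$ be the constant for $\beta=1/30$, let $\xi>0$ be much smaller than $\gamma$, and let $n$ be large. If $e(S,T)\ge\xi n^2$ for all sets of size at least $n/2$, then $G$ is a dense host with $\beta=\xi$. Proposition 5 with $F=\emptyset$ settles this case. Otherwise $G$ has a rigid structure.

**Lemma 10.** *In the remaining case, $V(G)$ has a partition into sets $A,B$ of size $n/2\pm O(\xi)n$ such that one of the following holds.*

1. *Only $O(\xi)n^2$ pairs inside $A$ or $B$ are non-edges, and every vertex has at least $n/4-O(\xi)n$ neighbors in its own part.*
2. *Only $O(\xi)n^2$ pairs of $A\times B$ are non-edges, and every vertex has at least $n/4-O(\xi)n$ neighbors in the other part.*

*Proof.* Take $S,T$ of size $\lceil n/2\rceil$ with $e(S,T)<\xi n^2$, and let $s=|S\cap T|$. At most $s$ vertices lie outside $S\cup T$, so
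$$s(n/2-s)\le e(S\cap T,S\cup T)\le2\xi n^2.$$
Hence $s\le8\xi n$ or $s\ge n/2-8\xi n$. Accordingly, $e(S,V(G)\setminus S)$ or $e(S,S)$ is $O(\xi)n^2$.

Since $\delta\ge n/2$, the partition $(S,V(G)\setminus S)$ satisfies the bound on non-edges in 1 or in 2, respectively. So only $O(\xi)n$ vertices have fewer than $n/4$ neighbors in the required part. Each of them has more than $n/4$ neighbors in the opposite part. Move them all across. ∎

**Case 1: two almost complete parts.** Both $G[A]$ and $G[B]$ are dense hosts. Call an edge *crossing* if it joins $A$ and $B$. Two crossing edges of a cycle that are traversed in the same direction can be replaced, by a reversal, with one pair in $A$ and one pair in $B$.

While the cycle has at least $\gamma n/5$ crossing edges, some such reversal adds only edges of $G$. Indeed there are $\Omega(\gamma^2)n^2$ candidates, and each non-edge inside a part spoils at most one of those directed from $A$ to $B$.

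Once there are fewer crossing edges, contracting onto $A$ or onto $B$ gives a forest $F$ small enough for Lemma 8. If at least three crossing edges remain, choose three. Apply Lemma 8 in each part to their endpoints. Two of the three edges are now traversed in the same direction, and Lemma 9 removes them. So every cycle is equivalent to one with exactly two crossing edges, and these are disjoint.

Two cycles with the same two crossing edges are equivalent, by Proposition 5 applied in $A$ and then in $B$.

Next we show that the crossing edges $\{e_1,e_2\}$ can be changed to $\{e_1,e_3\}$, for any crossing edge $e_3$ disjoint from $e_1$. Apply Lemma 8 in each part to the endpoints of $e_2$ and $e_3$ and their neighbors on the cycle. Cut $e_2$. In each part, at most one rotation, possibly along a virtual edge, makes the endpoint of $e_3$ an end of the path. Close with $e_3$.

Finally, let $\{e_1,e_2\}$ and $\{f_1,f_2\}$ be the crossing edges of two cycles. If some $e_i$ is disjoint from some $f_j$, we pass through $\{e_i,f_j\}$. Otherwise the two pairs are the two perfect matchings of a 4-cycle, and reversing the subpath in $B$ exchanges them.

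**Case 2: an almost complete bipartite graph.** Assume that $d=|B|-|A|\ge0$. The crossing edges form a bipartite host. Call the other edges *inner*. Every Hamiltonian cycle has exactly $d$ more inner edges in $B$ than in $A$, and $d=O(\xi)n$.

An inner edge of $A$ and an inner edge of $B$ can be replaced, by a reversal, with two pairs of $A\times B$. While the cycle has at least $\gamma n/4$ inner edges in $A$, some such reversal adds only edges of $G$, since each non-edge of $A\times B$ spoils at most two candidates. After that, the inner edges form a forest $F$ with at most $\gamma n$ edges, and Lemmas 8 and 9 let us perform such reversals anyway.

So we may assume that the set $I$ of inner edges consists of $d$ edges of $G[B]$. By Proposition 5, all cycles with the same set $I$ are equivalent. Suppose therefore that $d\ge1$.

**Claim 1.** *Let $e\in I$, and let $x'y'$ be an edge of $G[B]$ such that $x'$ has degree at most one and $y'$ has degree zero in $I-e$. Then $O(1)$ flips replace $I$ by $I-e+x'y'$.*

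*Proof.* Apply Lemma 8 to $x'$, $y'$, the endpoints of $e$, and their neighbors on the cycle. Cut $e$, so that both ends lie in $B$. If $x'$ is not an end, it lies on a crossing edge $x'a$ of the path. Rotate the end on the side of $x'$ with pivot $a$. This makes $x'$ an end.

If $y'$ is not the other end, then both its path edges are crossing. Rotate the other end, using as pivot the neighbor of $y'$ on the side of $x'$. This makes $y'$ an end. Close with $x'y'$. Both rotations add pairs of $A\times B$, so Lemma 9 applies. ◇

Let $I,I'$ be the inner edge sets of two cycles. They cover a set $U$ of at most $4d$ vertices.

**Claim 2.** *$G[B]$ contains a forest $I^*$ with $d$ edges and maximum degree at most two, in which every edge has an endpoint of degree one outside $U$.*

*Proof.* We have $\delta(G[B])\ge n/2-|A|=d/2$ and $|B|\ge100d$. Let $Z$ be the set of vertices of degree more than $10d$ in $G[B]$. If $|Z|\ge d/2$, keep only $\lceil d/2\rceil$ of them and let $M=\emptyset$.

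Otherwise let $h=d-2|Z|$. The graph $G[B\setminus Z]$ has minimum degree at least $h/2$ and maximum degree at most $10d$. At least $(|B|-5d)h/4\ge20dh$ of its edges have an endpoint outside $U$. We greedily choose a matching $M$ of $h$ such edges.

Now join each vertex of $Z$ to two new neighbors outside $U\cup Z\cup V(M)$, stopping when there are $d$ edges in total. This is possible because at most $8d$ vertices are ever forbidden. ◇

We transform $I$ into $I^*$ by inserting the missing edges $x'y'$ of $I^*$ one at a time, where $y'$ is the endpoint given by Claim 2. The vertex $y'$ is currently uncovered. If $x'$ currently has degree two, we delete an edge at $x'$ that is not in $I^*$. Otherwise we delete any edge not in $I^*$. Claim 1 realizes each step. The same works for $I'$, so the two cycles are equivalent.

In both cases we used $O(n)$ steps of $O(1)$ flips each, and $O(1)$ applications of Proposition 5. Together with Lemma 4, this proves Theorem 1. ∎

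## 3 Rapid mixing

In this section $\delta(G)\ge(1/2+\varepsilon)n$ and $n$ is large. Implicit constants depend only on $\varepsilon$ and $k$, and $\mathrm{poly}$ stands for $n^{O(1)}$.

The usual interpolation between two Hamiltonian cycles passes through permutations that may have many cycles. We merge these cycles at random, and draw the merges afresh after every step, one at a time. This gives a sequence of almost Hamiltonian cycles in which no state is visited too often. Consecutive states are close, and we first show that close cycles are only a few flips apart.

### 3.1 Close cycles

**Lemma 11.** *For every $K$ there is $K'=K'(\varepsilon,K)$ such that any two Hamiltonian cycles $C,C'$ with $|C\setminus C'|\le K$ are joined by at most $K'$ flips.*

*Proof.* Let $\gamma$ be the constant for $\beta=\min(\varepsilon/4,1/30)$. Split $C$ into runs of $\ell=\lceil2/\gamma\rceil$ consecutive vertices, ignoring fewer than $\ell$ vertices. Let $W$ consist of the endpoints of the edges of $C\setminus C'$ and of $j$ random runs, where $j\ge2K$ is a large constant.

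Apply the sampling bound to each vertex of $W$, conditioning on its own run if it belongs to a chosen one. The vertex has fewer than $(1/2+\varepsilon/2)|W|$ neighbors in $W$ with probability $e^{-\Omega(j)}$. Since $|W|\le j\ell+2K$, we may choose $W$ so that no vertex fails. Then $G[W]$ is a dense host.

The two cycles have the same edges at every vertex outside $W$. So contracting them onto $W$ gives the same forest $F$, and $|F|\le j+2K\le\gamma|W|$. Proposition 5 joins them by $O(|W|)$ flips. ∎

### 3.2 Interpolating between two cycles

Identify $V(G)$ with $\{1,\dots,n\}$. A permutation $\sigma$ has an *arc* $x\to\sigma(x)$ at each position $x$. The arc is *bad* if it is not an edge of $G$. Put $\eta=\varepsilon/20$ and $r=\lceil2/\varepsilon\rceil+2$. We use three sets of permutations:

- $\Omega$: those with one cycle and no bad arc, that is, the directed Hamiltonian cycles;
- $\mathcal P$: those with at most $2r$ cycles and at most one bad arc;
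- $\mathcal A$: those with at most $\eta n$ cycles and at most one bad arc.

Cuckler and Kahn [3] proved that every Dirac graph has at least $n!/(2+o(1))^n$ Hamiltonian cycles. Hence $|\Omega|\ge(n/9)^n$.

For $\tau\in\mathcal P$, delete the bad arc and one arc of each cycle. Concatenate the resulting paths in a cyclic order, and apply Lemma 4(a) at most $2r+1$ times. This gives a Hamiltonian cycle $\rho(\tau)$ that differs from $\tau$ in $O(1)$ edges. For $\tau\in\Omega$, let $\rho(\tau)$ be the underlying cycle.

We recover $\tau$ from $\rho(\tau)$ by specifying $O(1)$ edges and the directions of $O(1)$ paths. So $\rho$ is at most $\mathrm{poly}$-to-one, and $|\mathcal P|\le\mathrm{poly}\cdot|\Omega|$.

Call a pair $(\varphi,\psi)\in\Omega^2$ *good* if the following holds: every permutation that agrees with $\varphi$ or with $\psi$ at each position, with at most one exception, has at most $\eta n$ cycles.

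**Lemma 12.** *For every $\varphi\in\Omega$, at most $|\Omega|/4$ pairs $(\varphi,\psi)$ are not good.*

*Proof.* Let $\sigma$ witness that $(\varphi,\psi)$ is not good. Choose $q=\lfloor\eta n\rfloor$ cycles of $\sigma$ that avoid the exceptional position. None of them is a cycle of $\varphi$, so each contains a position $x$ with $\sigma(x)=\psi(x)\ne\varphi(x)$. Let $X$ consist of one such position from each.

Record the exceptional position, the set $X$, the set on which $\sigma=\varphi$, and the values of $\psi$ outside $X$. These data determine each chosen cycle except for one arc, and hence determine that arc too. So they determine $\psi$. There are at most $4^nn^{n-q+1}=o(|\Omega|)$ possibilities. ∎

Let $\varphi\neq\psi$ form a good pair. Call the non-trivial cycles of $\varphi^{-1}\psi$ *blocks*, and order them by their least elements. Write a block as $(x_1,\dots,x_l)$, where $x_1$ is least and $\psi(x_i)=\varphi(x_{i+1})$ cyclically.

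Starting from $\varphi$, treat the blocks in order. In each block, exchange the values at $x_1,x_2$, then at $x_2,x_3$, and so on up to $x_{l-1},x_l$. This gives the *interpolation*
$$\varphi=\sigma_0,\sigma_1,\dots,\sigma_N=\psi.$$
After $j$ exchanges in a block, the permutation equals $\psi$ on $x_1,\dots,x_j$, equals $\varphi$ on $x_{j+2},\dots,x_l$, and sends $x_{j+1}$ to $\varphi(x_1)$. Hence every $\sigma_t$ lies in $\mathcal A$.

The next lemma uses the encoding argument of [9].

**Lemma 13.** *Each permutation $\sigma$ occurs in the interpolations of at most $n^6|\mathcal A|$ good pairs.*

*Proof.* Suppose that $\sigma$ occurs after $j$ exchanges in the block $(x_1,\dots,x_l)$. Define $\bar\sigma$ to be $\varphi$ on the earlier blocks and on $x_2,\dots,x_{j+1}$. Put $\bar\sigma(x_1)=\psi(x_{j+1})$, and let $\bar\sigma=\psi$ elsewhere. This is a permutation, and it lies in $\mathcal A$ because the pair is good.

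For every $x\notin\{x_1,x_{j+1}\}$ we have $\{\sigma(x),\bar\sigma(x)\}=\{\varphi(x),\psi(x)\}$. Record $\bar\sigma$, the two positions $x_1,x_{j+1}$, and the four values of $\varphi$ and $\psi$ there. We then know the union of $\varphi$ and $\psi$, viewed as perfect matchings, and hence the blocks and their order.

On earlier blocks $\sigma=\psi$, and on later blocks $\sigma=\varphi$. On the current block, the value $\varphi(x_1)$ separates the two matchings. So $(\varphi,\psi)$ is determined. ∎

### 3.3 Merging the cycles

A *merging system* for $\sigma\in\mathcal A$ is a set $Z$ of pairwise disjoint ordered pairs $(u,v)$ with the three properties below. We say that the cycle of $\sigma$ containing $u$ *owns* the pair and *points* to the cycle containing $v$.

- Both $u\sigma(v)$ and $v\sigma(u)$ are edges of $G$.
- Each cycle owns at most one pair.
- The pointers form no loop and no directed cycle.

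We call $u$ the *leader* and $v$ the *target* of the pair. A cycle that owns no pair is a *root*.

Let $\sigma_Z$ be obtained by exchanging the values of $\sigma$ at $u$ and $v$, for every $(u,v)\in Z$. Each exchange merges two cycles and creates no bad arc. So $\sigma_Z$ has one cycle for each root, and $\sigma_Z\in\mathcal P$ if there are at most $2r$ roots. Define
$$w(\sigma,Z)=\prod_{C\text{ owns a pair}}\frac{2}{\varepsilon n|C|}.$$

**Lemma 14.** *For every $\tau\in\mathcal P$, the sum of $w(\sigma,Z)$ over all $(\sigma,Z)$ with $\sigma_Z=\tau$ is at most $\mathrm{poly}$.*

*Proof.* Record one vertex of each root. For each target $v$, record also the length $\lambda(v)$ of the cycle that owns its pair. We claim that these data and $\tau$ determine $(\sigma,Z)$.

Read each cycle of $\tau$ from its recorded vertex, starting with the root as the only open cycle. Assign each vertex read to the most recently opened cycle that is not yet finished. After reading a target $v$, open a new cycle, which is finished once it has received $\lambda(v)$ vertices. Its last vertex is the leader paired with $v$.

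This procedure is correct. After $v$, the permutation $\tau$ jumps to $\sigma(u)$ and follows the cycle of $u$, with excursions at its own targets. On reaching $u$, which is not a target, it returns to $\sigma(v)$.

There are at most $n^{2r}$ choices for the recorded vertices of the roots. So the sum is at most
$$n^{2r}\Big(1+\sum_{\lambda=1}^{n}\frac{2}{\varepsilon n\lambda}\Big)^n\le n^{2r}(en)^{2/\varepsilon}.\qquad∎$$

We now describe a *round*, which produces a random merging system. It is given a permutation $\sigma\in\mathcal A$, some cycles that must remain roots, and a set of at most $\varepsilon n/2$ forbidden positions. This set may grow during the round, and it always contains the leaders and the targets already chosen.

Every other cycle receives an independent uniform leader. These cycles are then treated one at a time. The *component* of $C$ consists of $C$ and of the cycles that currently point to it, directly or indirectly.

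- If the component has more than $\varepsilon n/2$ vertices, then $C$ remains a root.
- Otherwise let $u$ be the leader of $C$. At least $2\varepsilon n$ positions $v$ satisfy $\sigma(v)\in N(u)$ and $v\in N(\sigma(u))$. At least $\varepsilon n$ of them are neither forbidden nor in the component. Choose the target uniformly among these.

The result is a merging system. Apart from the prescribed roots it has fewer than $2/\varepsilon$ roots, since their components are disjoint.

Given the leaders and all earlier choices, a target takes any fixed value with probability at most $1/(\varepsilon n)$. So a single round, with only its own leaders and targets forbidden, outputs $Z$ with probability at most $w(\sigma,Z)$. Summing over all $\sigma\in\mathcal A$ and using Lemma 14, we get
$$|\mathcal A|\le\mathrm{poly}\cdot|\mathcal P|\le\mathrm{poly}\cdot|\Omega|.\tag{4}$$

**Lemma 15.** *Every good pair $(\varphi,\psi)$ can be joined by a random sequence in $\mathcal P$ whose consecutive terms differ in at most four positions. Moreover, for each $\tau\in\mathcal P$, the expected number of good pairs whose sequence contains $\tau$ is at most $\mathrm{poly}\cdot|\Omega|$.*

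*Proof.* Take the interpolation $\sigma_0,\dots,\sigma_N$. The permutations $\sigma_{t-1}$ and $\sigma_t$ differ in two positions, and they have the same cycles except for those through these positions.

For $t=1,\dots,N$, perform a round on $\sigma_t$ in which the cycles through the two positions must remain roots. Draw the leaders of all rounds in advance. In round $t$, forbid the two positions, the leaders of rounds $t-1,t,t+1$, and the targets chosen so far in rounds $t-1$ and $t$. These are at most $5\eta n+2\le\varepsilon n/2$ positions.

The result $Z_t$ is a merging system for both $\sigma_{t-1}$ and $\sigma_t$, with at most $r$ roots in each. The permutations $(\sigma_{t-1})_{Z_t}$ and $(\sigma_t)_{Z_t}$ differ in two positions. Also $Z_1=Z_N=\emptyset$, because $\varphi$ and $\psi$ have only one cycle.

It remains to pass from $(\sigma_t)_{Z_t}$ to $(\sigma_t)_{Z_{t+1}}$. Order the cycles of $\sigma_t$ so that each comes after the cycle to which it points in $Z_{t+1}$. In this order, replace the pair that each cycle owns in $Z_t$ by the pair that it owns in $Z_{t+1}$. Either pair may be absent.

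Each intermediate set is a merging system. Its pairs are disjoint, by the choice of forbidden positions. Its pointers are acyclic, because treated cycles point only to treated cycles. It has at most $2r$ roots. Each replacement changes at most four positions. This defines the sequence.

Every term has the form $(\sigma_t)_Z$ with $Z\subseteq Z_t\cup Z_{t+1}$, where $Z_0=Z_{N+1}=\emptyset$. Fix a merging system $Z$ for $\sigma_t$. There are $2^{|Z|}$ ways to assign its pairs to the two rounds. For each assignment, the required leaders and targets are drawn with probability at most $\prod_C1/(\varepsilon n|C|)$, where $C$ ranges over the owners. Thus
$$\Pr(Z\subseteq Z_t\cup Z_{t+1})\le w(\sigma_t,Z).$$

By Lemma 13, the expected number of good pairs whose sequence contains $\tau$ is at most
$$n^6|\mathcal A|\sum_{(\sigma,Z):\,\sigma_Z=\tau}w(\sigma,Z).$$
Lemma 14 and (4) complete the proof. ∎

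### 3.4 Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Partition the vertices of $\mathcal R_k(G)$ into $S_1$ and $S_2$, and let $D$ be the number of edges between them. We must show that $\min(|S_1|,|S_2|)\le\mathrm{poly}\cdot D$.

Call a tree *critical* if it lies within $K_0$ flips of one of these $D$ edges, where $K_0$ is a sufficiently large constant. Degrees in $\mathcal R_k(G)$ are at most $n^3$, so there are at most $\mathrm{poly}\cdot D$ critical trees.

Fix one cut of each Hamiltonian cycle. For $\tau\in\mathcal P$, let $P(\tau)$ be the chosen cut of $\rho(\tau)$. Let $\Omega_i=\{\varphi\in\Omega:P(\varphi)\in S_i\}$.

By Lemma 4, every tree is within $2k$ flips of some $P(\varphi)$ with $\varphi\in\Omega$. If the tree lies in $S_i$ and is not critical, then $\varphi\in\Omega_i$. Hence
$$|S_i|\le\mathrm{poly}\cdot(D+|\Omega_i|).$$
So we may assume that $|\Omega_1|\le|\Omega_2|$, and it suffices to show that $|\Omega_1|\le\mathrm{poly}\cdot D$.

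By Lemma 12, at least $|\Omega_1||\Omega|/4$ pairs in $\Omega_1\times\Omega_2$ are good. The sequence of each such pair has consecutive terms $\tau,\tau'$ with $P(\tau)\in S_1$ and $P(\tau')\in S_2$. The cycles $\rho(\tau)$ and $\rho(\tau')$ differ in $O(1)$ edges. So $P(\tau)$ is critical, by Lemma 11.

At most $\mathrm{poly}\cdot D$ permutations $\tau\in\mathcal P$ have $P(\tau)$ critical. Lemma 15 therefore gives
$$|\Omega_1||\Omega|/4\le\mathrm{poly}\cdot D\cdot|\Omega|,$$
which proves the bound on the edge expansion.

The flip walk is lazy and symmetric. It uses each edge of $\mathcal R_k(G)$ with probability at least $n^{-3}$, and it has at most $n^n$ states. Its conductance is thus at least $n^{-c-3}$. By the conductance bound of Jerrum and Sinclair [9], it is within total variation distance $\zeta$ of the uniform distribution after
$$O\big(n^{2c+6}(n\log n+\log\zeta^{-1})\big)$$
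steps.

Finally let $k=2$. A flip that is not a rotation joins two cuts of the same cycle. It can be replaced by at most $n$ rotations that move the cut along this cycle. Each rotation is used for at most $n^2$ flips in this way. So allowing only rotations decreases the expansion by a factor $O(n^2)$ at most. ∎

*Proof of Corollary 3.* Map each Hamiltonian path to a Hamiltonian cycle by Lemma 4(a), closing it directly whenever possible. This map is surjective and at most $\mathrm{poly}$-to-one. It deletes at most one edge and adds at most two.

Hence two paths that differ by a flip are mapped to cycles that are equal or differ by a switch of size at most four. Connectivity follows from Theorem 1. Expansion follows by applying Theorem 2 to the preimage of a partition of the cycles. ∎

### 3.5 Still open

Our proof of Theorem 1 requires $n$ to be large, so Kazazi's conjecture remains open for small graphs. The exponent in Theorem 2 depends on $\varepsilon$ and $k$, and we have made no attempt to optimize it.

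- Does the flip walk mix in polynomial time on every Dirac graph? Our argument needs the margin $\varepsilon n$ to find many targets for each leader.
- Can the exponent in Theorem 2 be made independent of $\varepsilon$ and $k$?
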